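\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ave}{ave}

\begin{document}

\title{Efficient Entry-Wise Inference for Topic Models\\ on Documents of Any Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a topic model with $n$ documents of length $N$ and a vocabulary of size $p$. The topic matrix is known to be estimable at the rate $\sqrt{p/(nN)}$, up to logarithmic factors. We determine the exact accuracy with which its individual rows can be estimated. The results cover every $N\geq 2$, any $p$ with $p\log^2(p)\leq nN$, and an unknown distribution of topic weights. We first derive a local asymptotic minimax bound, which is governed by the posterior mean of a document's weights when one word is masked. We then construct a polynomial-time estimator that attains the bound. It is asymptotically normal, yields confidence intervals, and has an $\ell^1$-error with an explicit leading constant. The anchor words are unknown and need not be separated from the other words. Finally, we locate the boundary of this theory. If each topic has $\delta p$ anchor words, efficient inference for a word of typical frequency is possible when $\log(1/\delta)=o((\log p)^{3/4})$. Otherwise, already with two topics, no estimator has a centered normal limit at the efficient scale uniformly over the model.
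\end{abstract}

\tableofcontents

\section{Introduction}

Topic models \citep{hofmann,blei} describe a collection of documents through a small number of distributions on words. A topic is interpreted by looking at the probabilities it gives to individual words, so it matters how accurately these probabilities can be measured. Suppose we have $n$ documents, each with $N$ words from a vocabulary $\{1,\ldots,p\}$. Let $A=[A_1,\ldots,A_K]\in\R^{p\times K}$ be the topic matrix, whose columns are probability vectors, and let $a_j'$ be its $j$th row. Document $i$ has a weight vector $w_i$ in the probability simplex of $\R^K$. Given $w_i$, its words $x_{i1},\ldots,x_{iN}$ are independent, with
\begin{equation}\label{model}
\PP(x_{im}=j\mid w_i)=a_j'w_i,\qquad w_1,\ldots,w_n\overset{iid}{\sim}G .
\end{equation}
The word counts of the document are thus $\mathrm{Multinomial}(N,Aw_i)$. The distribution $G$ is unknown and has no parametric form; latent Dirichlet allocation (LDA) is the case of a Dirichlet $G$. The goal is to learn $A$.

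The rate for this problem is well studied. Assume that each topic has an anchor word, that is, a word used by no other topic. \citet{kw-svd} and \citet{bing} obtained the $\ell^1$-rate $\sqrt{p/(nN)}$, up to logarithmic factors, for long documents. \citet{kw-entry} extended it to $N\geq\log^3(n)$ through entry-wise bounds on singular vectors, and named distributional theory and documents of bounded length as open directions. A rate, however, gives no error bar and does not distinguish among rate-optimal methods. Three questions remain. What is the smallest possible error for a row $a_j$, constant included? Can it be attained, with valid confidence intervals, when documents are too short for their own weights to be estimated? What does it cost not to know the anchor words?

We answer all three. Write $h_j=\|a_j\|_1$ and $\theta_j=a_j/h_j$. For a generic document $(w,x_1,\ldots,x_N)$, define
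\begin{equation}\label{info}
\mu=\E[w\mid x_1,\ldots,x_{N-1}],\qquad J_j=\E\Bigl[\frac{\mu\mu'}{\theta_j'\mu}\Bigr].
\end{equation}
For a word that is shared by all topics, we show that no estimator can improve on
\begin{equation}\label{headline}
\sqrt{nN/h_j}\,(\hat a_j-a_j)\approx \cN(0,J_j^{-1}),
\end{equation}
even if it is given $G$ and, up to column normalization, all other rows of $A$ (Theorem~\ref{thm:lower}). We construct an estimator that achieves \eqref{headline} without this knowledge, for every $N\geq2$ and for vocabularies almost as large as the corpus (Theorem~\ref{thm:main}). It requires that anchor words be numerous enough: if each topic has $\delta p$ of them, the condition is
\begin{equation}\label{threshold}
ph_j\cdot\frac{\log^4(1/\delta)}{\log^3(p)}\to0 .
\end{equation}
This condition cannot be weakened (Theorem~\ref{thm:sharp}). For a typical word, with $h_j\asymp1/p$, it allows the fraction of anchor words to vanish faster than any power of $1/\log p$.

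The construction has two ingredients. The first is an estimating equation that predicts each word from the other words in its document and remains unbiased however inaccurate the prediction is. The second is a vertex hunting method whose error can be smaller than the noise in a single word embedding. The usual guarantee for vertex hunting is larger than this noise by a factor $\sqrt{\log p}$, which would overwhelm \eqref{headline}.

\subsection{Related Literature}

Estimation with anchor words goes back to \citet{arora12,arora13}. Our pilot estimator follows their use of word co-occurrences, together with the frequency normalization of Topic-SCORE \citep{kw-svd}.

The work closest in aim is \citet{wzc}, who prove asymptotic normality of a refitted estimator and build confidence intervals for entries of the parameter matrices in a sparse topic model. \citet{jiang} gives inference for regression on LDA weights with $N$ and $p$ fixed. \citet{huanggu} establish row-wise oracle efficiency in generalized latent factor models. To our knowledge, there is no earlier efficiency bound for the rows of $A$ under \eqref{model}, and no limit theorem for them with bounded $N$ and growing $p$.

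Several of our tools are borrowed. Weighting an unbiased estimating equation by a posterior mean is in the tradition of \citet{lindsay} and of optimal instruments \citep{chamberlain}, and cross-fitting is standard \citep{dml}. \citet{luo} relate masked-word prediction to topic posteriors. \citet{fks} use a debiased estimator with linear weights to obtain optimal rates for demixing densities; it resembles our estimating equation with a linear instrument (see Remark~\ref{rmk:linear}).

Our vertex hunting step owes its main idea to \citet{cdrv}. They estimate the smallest of $p$ Gaussian means when a fraction $\delta\leq 1/2$ of the means equal it. They find the rate $\log^2(1/\delta)/\log^{3/2}(p)$, using Chebyshev polynomials of exponentials for the upper bound and moment matching for the lower bound. We adapt both arguments to dependent word counts of unequal frequency.

\subsection{Organization and Notations}

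Section~\ref{sec:bound} gives the efficiency bound. Section~\ref{sec:est} presents the estimator, its limiting distribution, and the sharpness of \eqref{threshold}. Section~\ref{sec:ideas} explains the main ideas of the proofs, and Section~\ref{sec:disc} concludes. Complete proofs are in Appendices~\ref{app:prelim}--\ref{app:sharp}.

We write $\|\cdot\|$ for the Euclidean or operator norm, $e_j$ for a standard basis vector, $\one$ for a vector of ones, and $[\cdot]_+$ for the entry-wise positive part. The Chebyshev polynomial of degree $d$ is $\cT_d$. Throughout,
\[
T=nN,\qquad \sigma=\sqrt{p/T},\qquad \kappa=\log^2(1/\delta)/\log^{3/2}(p).
\]
The number of topics $K\geq2$ is fixed and known. Everything else, including $A$, $G$, $N$ and the words under study, may change with $n$. Limits hold along every sequence satisfying the assumptions, so the results are uniform. Constants $c,C>0$ depend only on $K$ and on the constants $c_1,\nu$ below. ``With high probability'' means with probability tending to one.

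\section{The Efficiency Bound for Topic Models}\label{sec:bound}

\subsection{The Setting}

Let $H=\diag(h_1,\ldots,h_p)$, $\Sigma_A=A'H^{-1}A$ and $\Sigma_W=\E[ww']$. Note that $\sum_jh_j=K$.

\begin{asm}\label{asm:reg}
For a constant $c_1\in(0,1)$, we have $\min_jh_j\geq c_1/p$, $\lambda_{\min}(\Sigma_A)\geq c_1$ and $\lambda_{\min}(\Sigma_W)\geq c_1$.
\end{asm}

\begin{asm}\label{asm:size}
$n\to\infty$, $p\to\infty$, $N\geq2$, and $p\log^2(p)\leq nN$.
\end{asm}

\begin{asm}\label{asm:anchor}
Each topic has at least $\delta p$ anchor words, where $\log(1/\delta)=o(\log p)$.
\end{asm}

Assumption~\ref{asm:reg} corresponds to the strong-signal conditions of \citet{kw-entry}. It places no upper bound on word frequencies. Assumption~\ref{asm:size} allows $N$ to be bounded or to grow at any speed. With $N=1$, the data would identify only $A\E[w]$.

Assumption~\ref{asm:anchor} asks for more than the single anchor word per topic that suffices for rates; Theorem~\ref{thm:sharp} shows why. We do not assume that the anchor words or $\delta$ are known. Nor do we assume a margin: the other words may be arbitrarily close to being anchors. Since $\delta\leq1/2$, we have $c\log^{-3/2}(p)\leq\kappa=o(\sqrt{\log p})$.

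\subsection{A Local Asymptotic Minimax Bound}

Fix a small constant $\nu\in(0,1/K)$. Call word $j$ \emph{interior} if $\min_k\theta_j(k)\geq\nu$. For a set $\mathcal S$ of interior words and vectors $\beta=(\beta_j)_{j\in\mathcal S}$ in $\R^K$, define $A^\beta$ by adding $\sqrt{h_j/T}\,\beta_j'$ to row $j$ of $A$, for each $j\in\mathcal S$, and dividing every column by its sum. For bounded $\beta_j$, each entry of $A$ changes by a factor $1+O(\sigma)$. The anchor words are therefore preserved, and Assumption~\ref{asm:reg} holds with $c_1/2$ for large $n$.

Let $\ell\geq0$ be a bounded Lipschitz loss on $\R^K$ with convex, symmetric sublevel sets.

\begin{Theorem}[Efficiency bound]\label{thm:lower}
Suppose Assumptions~\ref{asm:reg}--\ref{asm:size} hold. Let $\mathcal S$ be a set of interior words with $\max_{j\in\mathcal S}h_j\to0$, and let $\alpha_j\geq0$ be weights on $\mathcal S$ that sum to one. Then
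\[
\lim_{\tau\to\infty}\liminf_{n\to\infty}\;\inf_{\check A}\sup_{\max_j\|\beta_j\|\leq\tau}\;\sum_{j\in\mathcal S}\alpha_j\Bigl\{\E_{A^\beta,G}\,\ell\Bigl(\sqrt{T/h_j}\,(\check a_j-a_j^\beta)\Bigr)-\E\,\ell\bigl(\cN(0,J_j^{-1})\bigr)\Bigr\}\geq0 .
\]
The infimum is over all estimators, including those that know $A$ and $G$.
\end{Theorem}

Taking $\mathcal S=\{j\}$ gives the bound \eqref{headline}. Taking $\alpha_j\propto\sqrt{h_j}$ and a truncated $\ell^1$-loss gives a bound on the total error of the words in $\mathcal S$.

The matrix $J_j$ has a simple meaning. Mask one word of a document. Given the others, the masked word equals $j$ with probability $a_j'\mu$. Then $TJ_j/h_j$ is the Fisher information of a Poisson regression with $T$ observations, mean $a_j'\mu$, and covariate $\mu$. For long documents $\mu\approx w$, so not observing the weights costs nothing. For short documents, \eqref{info} gives the exact cost.

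\section{Efficient Estimation and Inference}\label{sec:est}

\subsection{The Algorithm}\label{sub:alg}

We need two preparations. First, let $n_b=\lceil N/\sqrt p\rceil$ and $L=\lfloor N/n_b\rfloor$. We cut each document into $n_b$ \emph{blocks} of $L$ words and discard any remainder. If $N\leq\sqrt p$, the only block is the whole document. Otherwise $L\asymp\sqrt p$. In both cases $L\leq\sqrt p$ and $n_bL=N(1+o(1))$.

Second, we define a subroutine. Its inputs are pairs $(x_t,z_t)$ of words and real numbers, and frequency estimates $\hat f_j$. It estimates the largest, over words $j$, of the mean of $z_t$ given $x_t=j$. Let $\tilde s$ be the largest of the corresponding $p$ sample means. Put $d=\lfloor\log(p)/10\rfloor$ and $\lambda=\gamma\sigma/\sqrt d$, where $\gamma>0$ is a sufficiently small constant depending only on $(K,c_1)$. Write $\cT_d(2y-1)=\sum_{i=0}^db_iy^i$, and define
\begin{equation}\label{psi}
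\Psi(s)=\frac1p\sum_{j=1}^p\sum_{i=0}^db_i\prod_{t:\,x_t=j}\Bigl(1+i\lambda\,\frac{z_t-s}{p\hat f_j}\Bigr).
\end{equation}
With $\Delta_0=\sigma/\log^{3/2}(p)$, the output is
\begin{equation}\label{shat}
\hat s=\max\bigl\{s\in\Delta_0\mathbb Z:\ |s-\tilde s|\leq\sigma\log p,\ \Psi(s)\geq2\bigr\}.
\end{equation}

\begin{Algorithm}\label{alg}
Drop at most seven documents so that $8$ divides $n$. Split the documents into two halves, and split the first half into four equal groups. In groups 1--3, cut every document into $\lfloor N/2\rfloor$ disjoint pairs of words $(x_t,y_t)$. In Steps 1--3, $\ave$ is the average over the pairs of the group in use.
\begin{enumerate}
\item (\emph{Word features}, group 1.) Let $\hat C=\ave\,(e_{x_t}e_{y_t}'+e_{y_t}e_{x_t}')/2$, $\hat f=\hat C\one$ and $\hat M=\diag(\hat f)$. Let $\hat\Xi$ contain the top $K$ eigenvectors of $\hat M^{-1/2}\hat C\hat M^{-1/2}$. Let $v_0(j)$ be the projection of $\hat f_j^{-1/2}\hat\Xi'e_j$ onto the unit ball.

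\item (\emph{Rough vertex hunting}, group 2.) Let $\hat r_j$ be the mean of $v_0(y_t)$ over the pairs with $x_t=j$. Apply the successive projection algorithm to $\hat r_1,\ldots,\hat r_p$, and collect the $K$ selected points as the columns of $\tilde Q$. Define $\tilde A$, with unit column sums, by $\tilde A_k(j)\propto\hat f_j[e_k'\tilde Q^{-1}\hat r_j]_+$. Put $\tilde\theta_j=\tilde a_j/\|\tilde a_j\|_1$ and $v=\tilde Q^{-1}v_0$.

\item (\emph{Refined vertex hunting}, group 3.) For $1\leq k,l\leq K$, let $\zeta_{kl}=2e_k+e_l$, and compute $\hat s_{kl}$ from \eqref{shat} with $z_t=\zeta_{kl}'v(y_t)$. Solve $\zeta_{kl}'\hat q_k=\hat s_{kl}$, $1\leq l\leq K$, for $\hat q_k$, and let $\hat Q=[\hat q_1,\ldots,\hat q_K]$. Set
\[
\hat\omega=\hat Q^{-1}\ave v(y_t),\qquad \hat R'=\diag(\hat\omega)^{-1}\hat Q^{-1}\ave v(x_t)v(y_t)',\qquad \hat u=\hat R^{-1}v .
\]

\item (\emph{Masked-word predictor}, group 4.) Let $L_0=(\log\log\min\{n,p\})^{1/2}$. If $L>L_0$, let $\hat\mu(x_1,\ldots,x_{L-1})$ be the projection of $(L-1)^{-1}\sum_m\hat u(x_m)$ onto the probability simplex. If $L\leq L_0$, let $\hat{\mathcal M}$ be the positive part of the mean of $\hat u(x_{i1})\otimes\cdots\otimes\hat u(x_{iL})$ over the group, and let $\hat\mu=\hat F/\one'\hat F$ (or $\one/K$ if $\hat F=0$), where
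\[
\hat F_k(x_1,\ldots,x_{L-1})=\sum_{k_1,\ldots,k_{L-1}}\hat{\mathcal M}(k_1,\ldots,k_{L-1},k)\prod_{m=1}^{L-1}\tilde A_{k_m}(x_m).
\]

\item (\emph{Estimating equation}, second half.) At each position, let $x$ be the word there, evaluate $\hat\mu$ on the other $L-1$ words of its block, and put $\hat g_j=\hat\mu/\max\{\tilde\theta_j'\hat\mu,\nu\}$. With $\ave$ now taken over positions, compute
\[
\hat\Gamma_j=\ave\hat g_j\hat u(x)',\qquad \hat\Omega_j=\ave(\tilde\theta_j'\hat\mu)\hat g_j\hat g_j',
\]
\[
\hat a_j=\hat\Gamma_j^{-1}\ave\hat g_j1\{x=j\},\qquad \hat S_j=\|\tilde a_j\|_1\,\hat\Gamma_j^{-1}\hat\Omega_j(\hat\Gamma_j^{-1})'.
\]
\end{enumerate}
Repeat with the halves exchanged. Match the topic labels of the two runs by minimizing the $\ell^1$-distance between the two matrices $\tilde A$. Output the averages of the two runs, still denoted by $\hat a_j$ and $\hat S_j$.
\end{Algorithm}

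If some step is undefined, the output is arbitrary; this event has vanishing probability. The running time is polynomial in $(n,N,p)$. We refer to Steps 1--4 as the \emph{pilot}.

\subsection{The Limiting Distribution and the Exact Error}

Define
\begin{equation}\label{sandwich}
g_j=\frac{\mu}{\max\{\theta_j'\mu,\nu\}},\quad \Gamma_j=\E[g_j\mu'],\quad \Omega_j=\E[(\theta_j'\mu)g_jg_j'],\quad V_j=\Gamma_j^{-1}\Omega_j\Gamma_j^{-1}.
\end{equation}
For an interior word, $\Gamma_j=\Omega_j=J_j$, and hence $V_j=J_j^{-1}$. As usual, statements about $\hat A$ hold after one permutation of its columns.

\begin{Theorem}[Efficient entry-wise inference]\label{thm:main}
Suppose Assumptions~\ref{asm:reg}--\ref{asm:anchor} hold.
\begin{itemize}
\item[(a)] For every word, $\|\hat a_j-a_j\|=O_P\bigl(\sqrt{h_j/T}+h_j\sigma\kappa\bigr)$.
\item[(b)] Take any fixed number of distinct words, each with $ph_j\kappa^2\to0$. The joint law of the vectors $\sqrt{T/h_j}\,(\hat a_j-a_j)$ approaches that of independent $\cN(0,V_j)$ vectors in the bounded Lipschitz distance. Moreover, $\hat S_j/h_j-V_j\to0$ in probability.
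\end{itemize}
\end{Theorem}

The condition in (b) is \eqref{threshold}. If $\kappa\to0$, it holds for all but $Kp\kappa=o(p)$ words, since at most that many have $ph_j>1/\kappa$. Under this condition, the interval
\[
\hat a_j(k)\pm z_{\alpha/2}\sqrt{\hat S_j(k,k)/T}
\]
has asymptotic coverage $1-\alpha$ whenever $V_j(k,k)$ is bounded away from zero. The latter is automatic for interior words. Contrasts between topics or between words are handled in the same way.

Theorem~\ref{thm:main} also applies along the sequences $A^\beta$, on which $J_j$ changes by $o(1)$ (Lemma~\ref{lem:basic}). Therefore $\hat A$ attains the bound of Theorem~\ref{thm:lower} on any set of interior words satisfying \eqref{threshold} uniformly. Summing over the vocabulary gives the leading constant of the total error.

\begin{Corollary}[Exact $\ell^1$-error]\label{cor}
Suppose Assumptions~\ref{asm:reg}--\ref{asm:anchor} hold and $\kappa\to0$. Then
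\[
\sum_{k=1}^K\|\hat A_k-A_k\|_1=(1+o_P(1))\sqrt{\frac{2}{\pi nN}}\;\sum_{j=1}^p\sum_{k=1}^K\sqrt{h_jV_j(k,k)} .
\]
\end{Corollary}

The double sum is of order $\sqrt p$, so no logarithmic factor remains. By Theorem~\ref{thm:lower}, the contribution of the interior words cannot be reduced in the local minimax sense.

\subsection{The Threshold Is Sharp}

The term $h_j\sigma\kappa$ in Theorem~\ref{thm:main}(a) comes from locating the vertices. No method can avoid it.

\begin{Theorem}[Necessity of the threshold]\label{thm:sharp}
Let $K=2$, let $p$ be even, and suppose Assumption~\ref{asm:size} holds. Let $\delta\leq1/64$, $\log(1/\delta)=o(\log p)$, and $1/p\leq h\leq1/2$. For large $n$, there are two priors on $(A,G)$ with the following properties.
\begin{itemize}
\item[(i)] Both are supported on models that satisfy Assumptions~\ref{asm:reg} and \ref{asm:anchor} with $c_1=1/8$, and that have $h_1=h$ and $\theta_1=(3/4,1/4)'+o(1)$.
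\item[(ii)] The entry $A_1(1)$ is constant under each prior, and the two values differ by at least $ch\sigma\kappa$.
\item[(iii)] The total variation distance between the two marginal laws of the data tends to zero.
\end{itemize}
Consequently, no estimator of $a_1$ has error $o_P(h\sigma\kappa)$ uniformly over these models. If $\liminf ph\kappa^2>0$, there is no estimator $\check a_1$ for which $\sqrt{T/h}\,(\check a_1-a_1)$ is asymptotically centered normal, with bounded covariance, along every sequence of these models.
\end{Theorem}

\subsection{Connections and Comparisons}

Table~\ref{tab} collects the results. Compared with \citet{kw-entry}, we replace error bounds by an optimal limiting distribution, and $N\geq\log^3(n)$ by $N\geq2$. In exchange, we use random weights and many anchor words. For $h_j\asymp1/p$, the boundary between the first row of the table and the others is at $\log(1/\delta)\asymp(\log p)^{3/4}$.

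\begin{table}[ht]
\centering
\caption{Estimating an interior row with $h_j\to0$ when the anchor words are unknown. The lower bounds that involve $\kappa$ are proved for $K=2$.}\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
Regime & Optimal error & Centered normal limit at scale $\sqrt{h_j/T}$\\
\midrule
$ph_j\kappa^2\to0$ & $\sqrt{h_j/T}$ & attained, with optimal covariance $J_j^{-1}$\\
$ph_j\kappa^2\asymp1$ & $\sqrt{h_j/T}$ & impossible\\
$ph_j\kappa^2\to\infty$ & $h_j\sigma\kappa$ & impossible\\
\bottomrule
\end{tabular}
\end{table}

\begin{Remark}[Linear methods can be far from efficient]\label{rmk:linear}
In Step 5, replace $\hat g_j$ by the mean of $\hat u$ over the other words of the block. This step then uses only pairwise co-occurrences, and amounts to one power iteration with the co-occurrence matrix. For $N\to\infty$, the proof of Theorem~\ref{thm:main} gives the covariance $\Sigma_W^{-1}\E[(\theta_j'w)ww']\Sigma_W^{-1}$. Let $K=2$, let $G$ be uniform on $\{e_1,e_2,(e_1+e_2)/2\}$, and let $\theta_j=(1-\epsilon,\epsilon)'$. The $(2,2)$ entry of this covariance is $1/4+2\epsilon$, while that of $J_j^{-1}$ is at most $3\epsilon+o(1)$. The loss of efficiency is unbounded as $\epsilon\to0$.
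\end{Remark}

\begin{Remark}[Known anchor words]
Suppose a set of anchor words is supplied for each topic, and the $h_j$ in each set sum to at least $h_*$. In Step 3, let $\hat q_k$ be the mean of $v(y_t)$ over the pairs whose $x_t$ is in the $k$th set, with labels matched to Step 2. Its error is $O_P((Th_*)^{-1/2})$, which replaces $\sigma\kappa$ in Lemma~\ref{lem:pilot}. The proof of Theorem~\ref{thm:main}(b) then applies without Assumption~\ref{asm:anchor} to every word with $h_j=o(\min\{h_*,p^{-1/2}\})$. So the threshold \eqref{threshold} is the price of not knowing the anchor words.
\end{Remark}

\section{Proof Ideas}\label{sec:ideas}

\subsection{An Estimating Equation That Does Not Need the Weights}

A natural plan is to estimate each $w_i$ and regress the counts of word $j$ on the estimates. When $N$ is bounded, the errors in these regressors do not vanish. Even the regressor $\mu$ is delicate, because a small error in estimating it can bias the result by more than the standard error.

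We use the predictor only as an instrument. Let $u$ be a bounded map from words to $\R^K$ with $\E[u(x)\mid w]=w$. The words of a document are independent given $w$. Hence, for \emph{every} function $g$ of the other words $x_{-m}$,
\begin{equation}\label{ee}
\E\bigl[g(x_{-m})\{1\{x_m=j\}-a_j'u(x_m)\}\mid w\bigr]=0 .
\end{equation}
The point is that the proxy $u(x_m)$ for $w$ is computed from the masked word itself. The term $a_j'u(x_m)$ has variance $O(h_j^2)$, which is negligible next to the variance $a_j'w$ of the indicator. The choice of $g$ affects only the variance, and $g=\mu/\theta_j'\mu$ is optimal. So the predictor needs to be consistent, but at no particular rate. Although $G$ is not identified when $N$ is bounded, $\mu$ depends only on its moments up to order $N$, which are identified.

\subsection{Vertex Hunting Below the Noise Level}

The one quantity that must be accurate is $u$. If $\E[\hat u(x)\mid w]=Bw$, the bias in $\hat a_j$ is of order $h_j\|B-I\|$. For a typical word we therefore need $\|B-I\|=o(\sigma)$, whereas each embedding $\hat r_j$ has noise of order $\sigma$. The following lemma pools the anchor words without identifying any of them.

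\begin{Lemma}\label{lem:max}
Suppose Assumption~\ref{asm:size} holds, $\delta\leq1/2$ and $\log(1/\delta)=o(\log p)$. Let $(x_t,z_t)$, $1\leq t\leq T_0$, be independent, where $T_0\asymp T$ and $|z_t|\leq C$. Suppose that, uniformly in $j$ and $t$,
\[
h_j\geq c/p,\qquad \PP(x_t=j)\leq h_j,\qquad \textstyle\sum_t\PP(x_t=j)\geq cTh_j,
\]
and that $\hat f_j\asymp h_j$ are non-random. Let $s_j=\sum_t\E[z_t1\{x_t=j\}]/\sum_t\PP(x_t=j)$, and suppose $s^*=\max_js_j$ is attained by at least $\delta p$ words. If $\gamma$ is a sufficiently small constant, then $|\hat s-s^*|\leq C\sigma\kappa$ with high probability.
\end{Lemma}

Each product in \eqref{psi} has an explicit mean, close to an exponential in $s_j-s$. As a result, $\Psi(s)$ is close to an average of values of $\cT_d$. These values lie in $[-1,1]$ when $s\geq s^*$, and grow very quickly on the maximizing words once $s<s^*$. The products take the place of the Gaussian Laplace transform in \citet{cdrv}. Because one token cannot equal two different words, their cross moments are also explicit, and no normal approximation is needed.

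\subsection{Proof Sketch of Theorem~\ref{thm:main}}

The population embeddings lie in a simplex whose vertices correspond to the anchor words. Step 2 brings this simplex close to the standard one, so that the linear functional $\zeta_{kl}$ is maximized at the $k$th vertex. Lemma~\ref{lem:max} then recovers the vertices, and thereby $B$, to accuracy $\sigma\kappa$. Let $\E_*$ denote expectation with the pilot held fixed, and let $\mu_L=\E[w\mid x_1,\ldots,x_{L-1}]$.

\begin{Lemma}\label{lem:pilot}
Under Assumptions~\ref{asm:reg}--\ref{asm:anchor}, after a relabeling of the topics that depends only on the pilot:
\begin{itemize}
\item[(i)] $\max_j\|\tilde a_j-a_j\|/h_j=O_P(\epsilon_n)$, where $\epsilon_n=\sigma\sqrt{\log p}+n^{-1/2}$;
\item[(ii)] with high probability, $\max_j\|\hat u(j)\|\leq C$ and $B=\sum_j\hat u(j)a_j'$ satisfies $\|B-I\|\leq C\sigma\kappa$;
\item[(iii)] $\E_*\|\hat\mu-\mu_L\|^2=o_P(1)$.
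\end{itemize}
\end{Lemma}

By \eqref{ee}, the error of $\hat a_j$ is a sum of centered terms, one for each block, plus a bias of order $h_j\sigma\kappa$. The terms are independent given the weights, and Lyapunov's theorem applies. The bias is $o(\sqrt{h_j/T})$ when \eqref{threshold} holds.

\section{Summary and Discussion}\label{sec:disc}

Word by word, a topic model behaves like a Poisson regression on the masked-word posterior mean. This gives the efficiency bound, an estimator that attains it, and confidence intervals for documents of any length. Ignorance of the weight distribution costs nothing asymptotically. Ignorance of the anchor words costs nothing under \eqref{threshold} and rules out the normal limit beyond it.

The results have limits. We assume a fixed $K$, strong signals and equal document lengths. For words with nearly zero entries we prove normality but not efficiency, since the constraint $A\geq0$ then carries information. The theory is asymptotic. The gain in Lemma~\ref{lem:max} is logarithmic, and the sample splits and the cutoff $L_0$ were chosen for the proofs; we make no claim about their performance at practical sample sizes. The proof uses Step 4 only through Lemma~\ref{lem:pilot}(iii), so any consistent masked-word predictor with values in the simplex may be substituted.

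\appendix

\section{Preliminary Lemmas and Theorems}\label{app:prelim}

Besides the scalar Bernstein inequality, the Davis--Kahan theorem and Anderson's lemma, we use two published results.

\emph{Matrix Bernstein inequality} \citep[Theorem 1.6]{tropp}. Let $Z_t$ be independent $p\times p$ matrices with $\|Z_t\|\leq b$, and suppose $\sum_t\E Z_tZ_t'$ and $\sum_t\E Z_t'Z_t$ have norm at most $v$. Then $\PP(\|\sum_t(Z_t-\E Z_t)\|\geq s)\leq2p\exp\{-s^2/(2v+4bs/3)\}$.

\emph{Successive projection} \citep[Theorem 3]{gv}. Let $Q\in\R^{K\times K}$ have singular values in $[c,C]$. Let $r_j=Q\rho_j$, where the $\rho_j$ are probability vectors that include $e_1,\ldots,e_K$. If $\epsilon=\max_j\|\hat r_j-r_j\|$ is below a constant depending on $(K,c,C)$, the algorithm applied to the $\hat r_j$ returns the columns of $Q$, up to order, with error $O(\epsilon)$.

Write $\omega=\E[w]=\Sigma_W\one$. Then $\omega(k)\geq\Sigma_W(k,k)\geq c_1$. The matrix $\Sigma_A$ is symmetric and nonnegative with unit row sums, so $\|\Sigma_A\|=1$.

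\begin{Lemma}\label{lem:basic}
Suppose Assumption~\ref{asm:reg} holds, and let $u(j)=\Sigma_A^{-1}\theta_j$.
\begin{itemize}
\item[(a)] $\|u(j)\|\leq1/c_1$ and $\E[u(x)\mid w]=w$.
\item[(b)] For every $L\geq2$, $\E\|\mu_L-w\|^2\leq C/L$ and $\E[\mu_L\mu_L']\succeq c_1^4I$.
\item[(c)] $cI\preceq\Gamma_j\preceq CI$ and $c\leq\mathrm{tr}(V_j)\leq C$.
\item[(d)] For an interior word, $J_j$ changes by $o(1)$ if the entries of $A$ are multiplied by factors that are uniformly $1+o(1)$ and preserve the column sums.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $\sum_ju(j)a_j'=\Sigma_A^{-1}A'H^{-1}A=I$.

(b) The posterior mean predicts $w$ at least as well as $(L-1)^{-1}\sum_{m<L}u(x_m)$, which gives the first claim. For a unit vector $\zeta$,
\[
c_1\leq\E(\zeta'w)^2=\E[(\zeta'\mu_L)(\zeta'u(x_1))]\leq c_1^{-1}\{\E(\zeta'\mu_L)^2\}^{1/2}.
\]

(c) The denominator of $g_j$ lies in $[\nu,1]$, so $\E[\mu\mu']\preceq\Gamma_j\preceq CI$. Also $\mathrm{tr}(\Omega_j)\geq\E[\theta_j'\mu]/K\geq c_1/K$, and $\Omega_j$ is bounded.

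(d) It suffices to treat subsequences on which $N$ is constant or tends to infinity. For constant $N$, let $F(x_1,\ldots,x_{N-1})=\E[w\prod_ma_{x_m}'w]$. Then $J_j=\sum FF'/\theta_j'F$, where the sum is over strings with $F\neq0$. All entries of $F$ and $\theta_j$ change by factors $1+o(1)$. For $N\to\infty$, part (b) gives $J_j=\E[ww'/\theta_j'w]+o(1)$ under both matrices.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{Local Asymptotic Normality for One Word}

Consider one word with $h_j\to0$ and $\min_k\theta_j(k)\geq\nu/2$. Pass to a subsequence on which $J_j\to J$ and $N$ is either constant or tends to infinity. In the second case we also reveal $w_1,\ldots,w_n$, which can only help the estimator. Perturb row $j$ alone, by $\beta_n\to\beta\in\R^K$, and let $\Lambda_n$ be the likelihood ratio. We claim that, under the unperturbed model,
\begin{equation}\label{lan}
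\log\Lambda_n=\beta'Z_n-\tfrac12\beta'J\beta+o_P(1),\qquad Z_n\Rightarrow\cN(0,J),
\end{equation}
where $Z_n$ does not depend on $\beta$.

Given $w$, the likelihood ratio of one word $x$ is $1+\xi(x,w)$. Column normalization changes each entry by a factor $1+O(\sqrt{h_j/T})$. Hence
\[
\xi=\beta_n'\psi+\xi^\circ,\qquad \psi(x,w)=\frac{(1\{x=j\}-a_j'w)\,w}{\sqrt{Th_j}\;\theta_j'w},\qquad |\xi^\circ|\leq C_\beta\sqrt{h_j/T}.
\]
Both $\psi$ and $\xi^\circ$ have mean zero given $w$. They are uniformly $o(1)$, since $Th_j\to\infty$. Moreover,
\[
\E[\psi\psi'\mid w]=\frac{(1-a_j'w)\,ww'}{T\,\theta_j'w}.
\]

Suppose $N\to\infty$. Then $\Lambda_n$ is the product of $1+\xi$ over all $T$ words, which are independent given the weights. The sums of $\xi^\circ$ and of $(\xi^\circ)^2$ are $o_P(1)$, because $T\E(\xi^\circ)^2=O(h_j)$. By the law of large numbers and Lemma~\ref{lem:basic}(b), the conditional covariance of $Z_n=\sum\psi$ tends to $J$ in probability. The summands are uniformly small, so $Z_n\Rightarrow\cN(0,J)$ and $\sum\psi\psi'\to J$ in probability. Expanding the logarithm gives \eqref{lan}.

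Suppose $N$ is constant. The likelihood ratio of a document $x=(x_1,\ldots,x_N)$ is
\[
\E\Bigl[\prod_m(1+\xi(x_m,w))\Bigm|x\Bigr]=1+\beta_n'\bar\psi+\varrho,\qquad \bar\psi=\sum_m\E[\psi(x_m,w)\mid x].
\]
Both $\bar\psi$ and $\varrho$ are centered and uniformly $o(1)$. A product of two or more of the $\xi$'s has second moment $O(T^{-2})$. Thus $\E\varrho^2=O(h_j/T+T^{-2})=o(1/n)$. On $\{x_m=j\}$, Bayes' formula gives $\E[w/\theta_j'w\mid x]=\mu(x_{-m})/\theta_j'\mu(x_{-m})$. Therefore
\[
\bar\psi=\frac1{\sqrt{Th_j}}\sum_m1\{x_m=j\}\frac{\mu(x_{-m})}{\theta_j'\mu(x_{-m})}+O\bigl(\sqrt{h_j/T}\bigr).
\]
We have $\PP(x_m=j\mid x_{-m})=h_j\theta_j'\mu(x_{-m})$, and two given positions both equal $j$ with probability at most $h_j^2$. It follows that $n\E[\bar\psi\bar\psi']=J_j+O(h_j)$. The same expansion of the logarithm, now over the $n$ independent documents, proves \eqref{lan}.

\subsection{The Bayes Risk}

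Consider the experiment $\cN(\beta,J^{-1})$ with $cI\preceq J\preceq CI$. By Anderson's lemma, the prior $\cN(0,s^2I)$ has Bayes risk $\E\ell(\cN(0,(J+s^{-2}I)^{-1}))$. This tends to $\E\ell(\cN(0,J^{-1}))$ as $s\to\infty$, uniformly in $J$. Since $\ell$ is bounded and Lipschitz, truncating the prior and rounding it to a fine grid changes the risk of every estimator by a uniformly small amount. So, for each $\epsilon>0$, one finitely supported prior $\Pi$ has Bayes risk at least $\E\ell(\cN(0,J^{-1}))-\epsilon$ for all such $J$. Take $\tau$ large enough that the ball of radius $\tau$ contains its support.

Draw the $\beta_j$, $j\in\mathcal S$, independently from $\Pi$. When estimating row $j$, reveal all other $\beta_l$, and let $A^\circ$ be $A^\beta$ with $\beta_j$ set to zero. Before normalization, the column sums are $1+O(\tau\sum_l\sqrt{h_l/T})=1+O(\tau\sigma)$. Hence $A^\beta$ is the one-word perturbation of $A^\circ$ with parameter $\beta_j+o(1)$, and
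\[
\sqrt{T/h_j}\,(a_j^\beta-a_j^\circ)=\beta_j+o(1).
\]
By Lemma~\ref{lem:basic}(d), the information at $A^\circ$ is $J_j+o(1)$.

Take any sequence of words $j$ and of revealed values, and any subsequence on which \eqref{lan} holds at $A^\circ$. Up to $o(1)$, the conditional Bayes risk is at least
\[
\E_{A^\circ}\inf_{y\in\R^K}\sum_\beta\Pi(\beta)\Lambda_n(\beta)\,\ell(y-\beta).
\]
The integrand is a nonnegative continuous function of finitely many likelihood ratios. By \eqref{lan} and the portmanteau theorem, the limit inferior is at least the Gaussian Bayes risk. The sequences were arbitrary, so the Bayes risk for row $j$ is at least $\E\ell(\cN(0,J_j^{-1}))-\epsilon-o(1)$, uniformly in $j\in\mathcal S$. Average with the weights $\alpha_j$ and let $\epsilon\to0$. \qed

\section{Proof of Lemma~\ref{lem:max}}\label{app:max}

Let $\Delta=C_*\sigma\kappa$, with the constant $C_*$ chosen below. Note that $\Delta_0\leq C\sigma\kappa=o(\sigma\log p)$ and $\sigma\log p\leq1$. Let $\mathcal G$ be the set of points of $\Delta_0\mathbb Z$ in $(s^*-\Delta-\Delta_0,\ s^*+2\sigma\log p]$. This set is non-random and has $O(\log^{5/2}p)$ elements.

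\emph{Step 1: concentration.} Fix $s\in\mathcal G$. Put
\[
Y_{tj}=1\{x_t=j\}\frac{z_t-s}{p\hat f_j},\qquad y_{tj}=\E Y_{tj},\qquad P_{ji}=\prod_t(1+i\lambda Y_{tj}).
\]
The hypotheses give $|y_{tj}|\leq C/p$ and $\E Y_{tj}^2\leq C/p$. They also give
\[
\sum_ty_{tj}=\chi_j\frac{s_j-s}{\sigma^2},\qquad \chi_j=\frac{\sum_t\PP(x_t=j)}{T\hat f_j}\in[c,C].
\]
Define
\[
E_j=\exp\Bigl(\lambda\sum_ty_{tj}\Bigr)=\exp\Bigl(\frac{\gamma\chi_j(s_j-s)}{\sigma\sqrt d}\Bigr),\qquad \bar\Psi(s)=\frac1p\sum_j\cT_d(2E_j-1).
\]
For $i\leq d$, we have $i\lambda\leq\gamma\sigma\sqrt d\to0$ and $\sum_t(i\lambda y_{tj})^2\leq Cd/p$. For $j\neq l$, we have $Y_{tj}Y_{tl}=0$. Independence over $t$ therefore yields
\begin{align*}
\E P_{ji}&=\prod_t(1+i\lambda y_{tj})=E_j^i\{1+O(d/p)\},\\
\E P_{ji}P_{li}&=\prod_t(1+i\lambda y_{tj}+i\lambda y_{tl})=E_j^iE_l^i\{1+O(d/p)\},\\
\E P_{ji}^2&=\prod_t(1+2i\lambda y_{tj}+i^2\lambda^2\E Y_{tj}^2)\leq E_j^{2i}e^{C\gamma^2d}\leq E_j^{2i}e^d,
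\end{align*}
where the last inequality fixes $\gamma$. Since $s_j-s\leq\Delta+\Delta_0$,
\[
E_j^i\leq\exp\{O(\kappa\sqrt d)\}=\exp\{O(\log^2(1/\delta)/\log p)\}=p^{o(1)}.
\]
Consequently,
\[
\E\Bigl(\frac1p\sum_j(P_{ji}-E_j^i)\Bigr)^2\leq p^{-1+o(1)}e^d .
\]
The roots of $\cT_d(2y-1)$ are positive, so its coefficients alternate in sign and $\sum_i|b_i|=|\cT_d(-3)|\leq6^d$. By Minkowski's inequality and $6\sqrt e<10$,
\[
\bigl\{\E(\Psi(s)-\bar\Psi(s))^2\bigr\}^{1/2}\leq10^dp^{-1/2+o(1)}\leq p^{-1/4}
\]
for large $p$. Chebyshev's inequality and a union bound show that $\max_{s\in\mathcal G}|\Psi(s)-\bar\Psi(s)|\leq1/2$ with high probability.

\emph{Step 2: separation.} If $s\geq s^*$, every $E_j$ is in $(0,1]$, so $\bar\Psi(s)\leq1$.

Let $s_0$ be the smallest point of $\mathcal G$. Then $s_0\leq s^*-\Delta$. At $s=s_0$, each maximizing word has $E_j\geq1+y$, where $y=c\Delta/(\sigma\sqrt d)=o(1)$. For $0\leq y\leq1$,
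\[
\cT_d(1+2y)\geq\tfrac12(1+2\sqrt y)^d\geq\tfrac12e^{d\sqrt y}.
\]
Here $d\sqrt y\geq c\sqrt{C_*}\log(1/\delta)$, which exceeds $\log(8/\delta)$ for a large constant $C_*$. Since $\cT_d$ is increasing on $[1,\infty)$ and at least $-1$ on $[-1,\infty)$, we get $\bar\Psi(s_0)\geq\delta\cdot4/\delta-1=3$.

\emph{Step 3: conclusion.} The sum $\sum_t1\{x_t=j\}(z_t-s_j)$ has mean zero and variance at most $CTh_j$. Also $Th_j\geq c\log^2p$. By Bernstein's inequality, with high probability and for all $j$, this sum is at most $C\sqrt{Th_j\log p}$ in absolute value, and word $j$ occurs at least $cTh_j$ times. Hence every sample mean is within $C\sigma\sqrt{\log p}$ of its $s_j$, and $|\tilde s-s^*|\leq C\sigma\sqrt{\log p}$.

The window in \eqref{shat} therefore contains $s_0$ and lies below $s^*+2\sigma\log p$. Steps 1 and 2 give $s_0\leq\hat s<s^*$ with high probability. \qed

\section{Proof of Lemma~\ref{lem:pilot}}\label{app:pilot}

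For group $i\in\{1,2,3\}$, let $\Sigma_i$ be the mean of $ww'$ over its documents. Put $\omega_i=\Sigma_i\one$ and $D_i=\diag(\omega_i)$. Then $\Sigma_i=\Sigma_W+O_P(n^{-1/2})$. When analyzing a group, we condition on its weights and on the earlier groups. Its $T_0\asymp T$ pairs are then independent, and $\ave\E[e_{x_t}e_{y_t}']=A\Sigma_iA'$.

\subsection{Word Features}

By Bernstein's inequality,
\begin{equation}\label{freq}
\max_j|\hat f_j-\omega_1'a_j|/h_j=O_P(\sigma\sqrt{\log p}).
\end{equation}
In particular, $\hat f_j\asymp h_j$ for all $j$ with high probability.

Let $Z_t=H^{-1/2}e_{x_t}e_{y_t}'H^{-1/2}$, so that $\|Z_t\|\leq Cp$. Since $a_j'w\leq h_j$, we have $\E Z_tZ_t'=\E[e_{x_t}e_{x_t}'/(h_{x_t}h_{y_t})]\preceq pI$, and the same holds for $\E Z_t'Z_t$. The matrix Bernstein inequality gives
\[
\|H^{-1/2}(\hat C-A\Sigma_1A')H^{-1/2}\|=O_P(\sigma\sqrt{\log p})=o_P(1).
\]
This remains true with $\hat M$ in place of $H$. The singular values of $\hat M^{-1/2}A$ lie in $[c,C]$. By the Davis--Kahan theorem,
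\[
\hat\Xi=\hat M^{-1/2}AP+E,\qquad \|E\|_F=o_P(1),
\]
where $\hat M^{-1/2}AP$ has orthonormal columns. So the singular values of $P$ also lie in $[c,C]$.

Now $\hat f_j^{-1/2}\hat\Xi'e_j=P'a_j/\hat f_j+\hat f_j^{-1/2}E'e_j$. The first term is bounded, so its projection onto the unit ball is $\tau_jP'a_j/\hat f_j$ with $\tau_j\in[c,1]$. The projection is $1$-Lipschitz. Therefore
\[
R_0:=\sum_jv_0(j)a_j'=P'\sum_j\tau_j\frac{a_ja_j'}{\hat f_j}+O\Bigl(\sum_j\sqrt{h_j}\,\|E'e_j\|\Bigr).
\]
The remainder is $O(\|E\|_F)$ by the Cauchy--Schwarz inequality. The sum multiplying $P'$ lies between $c\Sigma_A$ and $C\Sigma_A$. Hence the singular values of $R_0$ are in $[c,C]$ with high probability.

\subsection{Proof of (i)}

The population counterpart of $\hat r_j$ is
\begin{equation}\label{simplex}
r_j=\frac{R_0\Sigma_2a_j}{\omega_2'a_j}=Q_0\rho_j,\qquad Q_0=R_0\Sigma_2D_2^{-1},\qquad \rho_j=\frac{D_2a_j}{\omega_2'a_j}.
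\end{equation}
Each $\rho_j$ is a probability vector, equal to $e_k$ for an anchor word of topic $k$. The singular values of $Q_0$ are in $[c,C]$. As in Step 3 of Appendix~\ref{app:max}, $\max_j\|\hat r_j-r_j\|=O_P(\sigma\sqrt{\log p})$. The guarantee for successive projection gives $\|\tilde Q-Q_0\|=O_P(\sigma\sqrt{\log p})$ after relabeling the topics. Together with \eqref{freq}, this yields
\[
\hat f_j[e_k'\tilde Q^{-1}\hat r_j]_+=\omega(k)A_k(j)+O_P(\epsilon_n)h_j
\]
uniformly in $j$ and $k$. The sum over $j$ is $\omega(k)+O_P(\epsilon_n)$. Dividing proves (i).

\subsection{Proof of (ii)}

Let $R=\sum_jv(j)a_j'=\tilde Q^{-1}R_0$ and $Q=[q_1,\ldots,q_K]=R\Sigma_3D_3^{-1}$. Then $Q=\tilde Q^{-1}Q_0+o_P(1)=I+o_P(1)$, and $v$ is bounded with high probability.

As in \eqref{simplex}, the population embeddings in group 3 are convex combinations of the $q_k$, and each $q_k$ is attained by at least $\delta p$ words. We have $\zeta_{kl}'e_k\geq2$, while $\zeta_{kl}'e_{k'}\leq1$ for $k'\neq k$. So, with high probability, $\zeta_{kl}$ is maximized over the embeddings at $q_k$. Lemma~\ref{lem:max} gives $|\hat s_{kl}-\zeta_{kl}'q_k|\leq C\sigma\kappa$. The vectors $\zeta_{k1},\ldots,\zeta_{kK}$ form a fixed basis, so $\|\hat Q-Q\|\leq C\sigma\kappa$.

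The two averages in Step 3 of the algorithm have conditional means
\[
R\omega_3=Q\omega_3\qquad\text{and}\qquad R\Sigma_3R'=QD_3R'.
\]
Their errors are $O_P(T^{-1/2})=o_P(\sigma\kappa)$. Hence, with high probability, $\|\hat\omega-\omega_3\|\leq C\sigma\kappa$ and $\|\hat R-R\|\leq C\sigma\kappa$. Since $B=\hat R^{-1}R$, (ii) follows. All of this is conditional on the weights, so no term of order $n^{-1/2}$ appears.

\subsection{Proof of (iii)}

Suppose $L>L_0$. The vectors $\hat u(x_m)$ are bounded and, given $w$, independent with mean $Bw$. Projection onto the simplex does not increase the distance to $w$. So $\E_*\|\hat\mu-w\|^2\leq C/L+C\|B-I\|^2=o_P(1)$, and Lemma~\ref{lem:basic}(b) gives the claim.

Suppose $L\leq L_0$, and let $\mathcal M=\E[w^{\otimes L}]$. The tensors averaged in Step 4 have entries bounded by $C^L$ and mean $\E[(Bw)^{\otimes L}]$. Taking the positive part reduces the error. Thus $\|\hat{\mathcal M}-\mathcal M\|_1=O_P(C^L\epsilon_n)$.

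Define $F$ like $\hat F$, with $(\mathcal M,A)$ in place of $(\hat{\mathcal M},\tilde A)$. Then $\|F\|_1$ is the probability of the string $(x_1,\ldots,x_{L-1})$, and $\mu_L=F/\|F\|_1$. The triangle inequality gives $\|F\|_1\|\hat\mu-\mu_L\|_1\leq2\|\hat F-F\|_1$. Summing over strings,
\[
\E_*\|\hat\mu-\mu_L\|_1\leq2\|\hat{\mathcal M}-\mathcal M\|_1+2L\max_k\|\tilde A_k-A_k\|_1=O_P(C^L\epsilon_n).
\]
Assumption~\ref{asm:size} implies $\epsilon_n\leq C(\log\min\{n,p\})^{-1/2}$, so $C^{L_0}\epsilon_n\to0$. Both $\hat\mu$ and $\mu_L$ are bounded, and (iii) follows. \qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Either $L=N$, or $L\to\infty$ and both $\mu_L$ and $\mu$ approach $w$ in mean square. We may therefore use $\mu_L$ in place of $\mu$ in \eqref{sandwich}. For $k\neq l$,
\[
\|A_k-A_l\|_1\geq(A_k-A_l)'H^{-1}(A_k-A_l)\geq2c_1 .
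\]
By Lemma~\ref{lem:pilot}(i), the labels of the two runs are thus matched correctly with high probability. We first analyze one run, with the pilot fixed and on the event in Lemma~\ref{lem:pilot}(ii). Let $T'=nn_bL/2\sim T/2$ be the number of positions used in Step 5.

\emph{The matrices.} The map $(\theta,\mu)\mapsto\mu/\max\{\theta'\mu,\nu\}$ is bounded and Lipschitz. Lemma~\ref{lem:pilot} gives $\max_j\E_*\|\hat g_j-g_j\|^2=o_P(1)$. The matrices $\hat\Gamma_j$ and $\hat\Omega_j$ are averages of bounded terms over $n/2$ independent documents. Also $\E_*[\hat g_j\hat u(x)']=\E_*[\hat g_jw']B'$ and $\E[g_jw']=\Gamma_j$. Both matrices depend on $j$ only through $\tilde\theta_j$, and are Lipschitz in it. Chebyshev's inequality on a finite net of the simplex shows that
\begin{equation}\label{gam}
\max_j\|\hat\Gamma_j-\Gamma_j\|+\max_j\|\hat\Omega_j-\Omega_j\|=o_P(1).
\end{equation}
With Lemma~\ref{lem:basic}(c), this proves the claim about $\hat S_j$.

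\emph{The decomposition.} Let $\varepsilon_j(x)=1\{x=j\}-a_j'u(x)$, with $u$ from Lemma~\ref{lem:basic}. Summing over positions,
\begin{equation}\label{decomp}
T'\,\hat\Gamma_j(\hat a_j-a_j)=\underbrace{\sum g_j\varepsilon_j(x)}_{U_j}+\underbrace{\sum(\hat g_j-g_j)\varepsilon_j(x)}_{I_j}+\underbrace{\sum\hat g_j\,a_j'\{u(x)-\hat u(x)\}}_{II_j}.
\end{equation}
We have
\[
\E[\varepsilon_j\mid w]=0,\qquad \E[|\varepsilon_j|\mid w]\leq Ch_j,\qquad \E[\varepsilon_j^2\mid w]=a_j'w+O(h_j^2).
\]
Let $g$ be any bounded function of $L-1$ words, and consider the block sum $W=\sum_{m\leq L}g(x_{-m})\varepsilon_j(x_m)$. By \eqref{ee}, $\E[W\mid w]=0$. Each cross term in $\E[WW'\mid w]$ is at most $C(\E[|\varepsilon_j|\mid w])^2$ in norm. Hence
\begin{equation}\label{block}
\E[WW'\mid w]=L\,(a_j'w)\,\E[gg'\mid w]+O(L^2h_j^2).
\end{equation}
Blocks are independent given the weights. Therefore
\[
\E\|U_j\|^2\leq C(Th_j+TLh_j^2),\qquad \E_*\|I_j\|^2\leq C\bigl(Th_j\E_*\|\hat g_j-g_j\|^2+TLh_j^2\bigr).
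\]
In $II_j$, each term is at most $Ch_j$ in norm. Its mean given $w$ is $\E_*[\hat g_j\mid w]\,a_j'(I-B)w=O(h_j\sigma\kappa)$. Adding the squared conditional mean and the conditional variance gives
\[
\E_*\|II_j\|^2\leq C\bigl(T^2h_j^2\sigma^2\kappa^2+TLh_j^2\bigr).
\]

\emph{Part (a).} Let $\mathcal E$ be the event that the labels are matched and, in both runs, Lemma~\ref{lem:pilot}(ii) holds and $\max_j\|\hat\Gamma_j^{-1}\|\leq C$. It has high probability. Since $L/T\leq\sigma^2/\sqrt p\leq C\sigma^2\kappa^2$, the bounds above give, for every $j$,
\begin{equation}\label{second}
\E\bigl[\|\hat a_j-a_j\|^21_{\mathcal E}\bigr]\leq C\bigl(h_j/T+h_j^2\sigma^2\kappa^2\bigr).
\end{equation}
This proves (a).

\emph{Part (b).} If $ph_j\kappa^2\to0$, then $h_j=o(\log^3(p)/p)$, and so $Lh_j\to0$. In addition, $Th_j\sigma^2\kappa^2=ph_j\kappa^2\to0$. Thus $I_j$ and $II_j$ are $o_P(\sqrt{Th_j})$. Let $\bar U_j$ be the sum of $U_j$ over the two runs. It does not involve either pilot. By \eqref{gam} and \eqref{decomp},
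\[
\sqrt{T/h_j}\,(\hat a_j-a_j)=\Gamma_j^{-1}\bar U_j/\sqrt{Th_j}+o_P(1).
\]

Condition on the weights. By \eqref{block} and the law of large numbers, the covariance of $\bar U_j/\sqrt{Th_j}$ is
\[
\E[(\theta_j'w)g_jg_j']+o_P(1)=\Omega_j+o_P(1).
\]
For $j\neq l$, we have $\E[\varepsilon_j\varepsilon_l\mid w]=O(h_jh_l)$. The cross-covariance of $\bar U_j$ and $\bar U_l$ is therefore $O(TLh_jh_l)=o(T\sqrt{h_jh_l})$.

Finally, $\|W\|\leq C(X+Lh_j)$, where $X$ counts word $j$ in the block. Given $w$, $X$ is binomial with mean at most $Lh_j\leq1$, so $\E[\|W\|^4\mid w]\leq CLh_j$. The normalized fourth moments sum to $O(1/(Th_j))\to0$. Lyapunov's theorem, applied along subsequences on which the covariances converge, proves (b). \qed

\medskip
Until the covariance was identified, we used only that the instrument is bounded, that it approaches a non-random $g$ in mean square, and that $\E[gw']$ has a bounded inverse. This justifies Remark~\ref{rmk:linear}, where $g$ is the mean of $u$ over the other words of the block.

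\subsection{Proof of Corollary~\ref{cor}}

By Lemma~\ref{lem:basic}(c) and $\sum_j\sqrt{h_j}\asymp\sqrt p$, the right-hand side is of order $\sigma$. At most $Kp\kappa$ words have $ph_j>1/\kappa$. For these words, $\sum\sqrt{h_j}\leq K\sqrt{p\kappa}$ and $\sum h_j\leq K$. By \eqref{second}, they contribute $O_P(\sigma\sqrt\kappa)$ to both sides.

For the other words, $ph_j\kappa^2\leq\kappa\to0$. Put $X_j=\sqrt{T/h_j}\,\|\hat a_j-a_j\|_11_{\mathcal E}$. By \eqref{second}, $\E X_j^2\leq C$. Theorem~\ref{thm:main}(b) holds along every sequence of words and pairs of words. So, uniformly in $j\neq l$ and for each fixed $\tau$,
\[
\E X_j=\sqrt{2/\pi}\sum_k\sqrt{V_j(k,k)}+o(1),\qquad \mathrm{Cov}(X_j\wedge\tau,X_l\wedge\tau)=o(1).
\]
Each $\sqrt{h_j}$ is $o(\sqrt p)$. By Chebyshev's inequality, $\sum_j\sqrt{h_j}\{X_j\wedge\tau-\E(X_j\wedge\tau)\}=o_P(\sqrt p)$. Since $\E(X_j-X_j\wedge\tau)\leq C/\tau$, letting $\tau\to\infty$ completes the proof. \qed

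\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\emph{Two distributions with matching moments.} Let $d=\lceil2\log p\rceil$ and $\epsilon=\log^2(1/(8\delta))/(2d^2)=o(1)$. Let $l_0,\ldots,l_d$ be the values at $1+\epsilon$ of the Lagrange basis polynomials for the nodes $y_i=\cos(i\pi/d)$. Then $l_i$ has the sign of $\cT_d(y_i)=(-1)^i$, so
\[
\sum_i|l_i|=\cT_d(1+\epsilon)\leq e^{d\sqrt{2\epsilon}}=1/(8\delta).
\]
Let $Z=\sum_i[l_i]_+=1+\sum_i[-l_i]_+$. Write $\mathsf D_y$ for the point mass at $y$, and define
\[
\Pi_0=\tfrac12\mathsf D_1+\frac1{2Z}\sum_i[l_i]_+\mathsf D_{y_i},\qquad
\Pi_1=\tfrac12\mathsf D_1+\frac1{2Z}\Bigl(\mathsf D_{1+\epsilon}+\sum_i[-l_i]_+\mathsf D_{y_i}\Bigr).
\]
Interpolation is exact for polynomials of degree at most $d$, so these distributions share their first $d$ moments. Their right endpoints are $1$ and $1+\epsilon$, and each endpoint has mass at least $4\delta$.

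\emph{The models.} Put $\eta=\sigma\sqrt d/25=o(1)$. Arrange the vocabulary in $p/2$ pairs. The first pair contains word 1 and has parameters $f=h/2$ and $r=1/4$. Every other pair has $f=(1-h)/(p-2)$ and $r=1/2+\eta y$. Under prior $i\in\{0,1\}$, the values $y$ are drawn independently from $\Pi_i$.

Let $\rho=1/2+\eta$ under prior 0 and $\rho=1/2+\eta(1+\epsilon)$ under prior 1. The two rows of $A$ for a pair are
\[
f\,(1+r/\rho,\ 1-r/\rho)\qquad\text{and}\qquad f\,(1-r/\rho,\ 1+r/\rho).
\]
Let $G$ be the law of $w=((1+s\rho)/2,\ (1-s\rho)/2)'$, where $s=\pm1$ with equal probabilities. Given $s$, the two words of a pair have probabilities $f(1\pm sr)$, which do not involve $\rho$.

All $h_j$ are at least $1/p$, and $h_1=h$. The eigenvalues of $\Sigma_W$ are $1/2$ and $\rho^2/2$. Those of $\Sigma_A$ are $1$ and $\sum_{\text{pairs}}2f(r/\rho)^2\geq1/4-o(1)$. So Assumption~\ref{asm:reg} holds with $c_1=1/8$.

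A pair with $r=\rho$ supplies one anchor word to each topic. The number of such pairs is binomial with mean at least $2\delta(p-2)\to\infty$, so it exceeds $\delta p$ with high probability. We condition the priors on this event, which changes the laws of the data by $o(1)$ in total variation. This proves (i).

We have $A_1(1)=(h/2)\{1+1/(4\rho)\}$. The two values of $\rho$ differ by $\eta\epsilon\geq c\sigma\kappa$, which proves (ii).

\emph{The total variation distance.} We work with the unconditioned priors. Reveal the sign $s$ of every document and the pair to which every token belongs. These have the same law under both priors. With high probability, every pair other than the first contains at most $4T/p$ tokens, by Bernstein's inequality.

Given the revealed information, the pairs are independent, and the first pair has the same law under both priors. A pair with $m$ tokens provides $m$ Bernoulli$((1+r)/2)$ variables, indicating whether each token agrees with the sign of its document. Let $\Lambda_y$ be their likelihood ratio with respect to $r=1/2$. Under $r=1/2$, we have $\E[\Lambda_y\Lambda_{y'}]=(1+\frac43\eta^2yy')^m$. Using $|y|\leq2$ and $m\leq4/\sigma^2$,
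\begin{align*}
\E\Bigl(\int\Lambda_y\,d(\Pi_1-\Pi_0)\Bigr)^2&=\sum_{k>d}\binom mk\Bigl(\frac{4\eta^2}3\Bigr)^k\Bigl(\int y^k\,d(\Pi_1-\Pi_0)\Bigr)^2\\
&\leq4\sum_{k>d}\Bigl(\frac{16em\eta^2}{3k}\Bigr)^k\leq4\sum_{k>d}e^{-2k}.
\end{align*}
The total variation distance for one pair is therefore at most $Ce^{-d}\leq Cp^{-2}$. Summing over the pairs proves (iii).

\emph{The consequences.} The quantity $\max_kA_k(1)=A_1(1)$ does not depend on the topic labels. Consider the test that compares $\max_k\check a_1(k)$ with the midpoint of its two possible values. If $\check a_1$ had error $o_P(h\sigma\kappa)$ uniformly, both error probabilities of this test would vanish, contradicting (iii).

Now suppose $\liminf ph\kappa^2>0$. The two values are then at least a constant multiple of $\sqrt{h/T}$ apart. Suppose $\check a_1$ had the stated normal approximation. Since $\sqrt{h/T}=o(h)$, its larger coordinate would, with high probability, be the one estimating $A_1(1)$. Both error probabilities would then be bounded by a constant below $1/2$, uniformly over the supports of the priors. This again contradicts (iii). \qed

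\end{document}
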